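\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}
\DeclareMathOperator{\slp}{sl}

\title{Spanners for Directed Transmission Graphs in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in the plane, where each point $p$ comes with a radius
$r_p>0$. Their \emph{transmission graph} $G$ has a directed edge $pq$, of
Euclidean length $|pq|$, whenever $|pq|\le r_p$. A \emph{$(1+\eps)$-spanner}
for $G$ is a spanning subgraph in which no distance grows by more than a
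factor of $1+\eps$.

For every $\eps\in(0,1]$, we compute a $(1+\eps)$-spanner with maximum
indegree $O(1/\eps)$ in $O(n\log n+n/\eps)$ time and $O(n/\eps)$ space. The
algorithm is deterministic, and it makes no assumption on the radii or on the
spread of the points. The number of edges and the running time are optimal in
both $n$ and $\eps$. For fixed $\eps$, Kaplan, Mulzer, Roditty, and Seiferth
gave an $O(n\log^5 n)$ time construction, and the best previous bound was
$O(n\log^3 n)$, due to An and Oh.

As applications, we find a BFS tree and the strongly connected components of
$G$ in $O(n\log n)$ total time, and $(1+\eps)$-approximate shortest paths from
a given source in $O(n\log n+n/\eps)$ total time.
\end{abstract}

\section{Introduction}

When the stations of a wireless network send with different powers,
communication need not be symmetric. \emph{Transmission graphs} model this
situation. The vertices are the points of a set $P\subset\R^2$, each $p\in P$
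is the center of a disk $D(p)$ of radius $r_p$, and $p$ has an edge to every
other point of $P$ in $D(p)$. Edges are weighted by their Euclidean lengths.

A transmission graph $G$ on $n$ points is described by $3n$ numbers, although
it can have a quadratic number of edges. To run graph algorithms quickly, one
would like to pass from this description directly to a sparse subgraph with
nearly the same distances. A spanning subgraph $H$ is a \emph{$t$-spanner} if
$d_H(p,q)\le t\,d_G(p,q)$ for all $p,q\in P$; the book~\cite{NS07} treats the
subject in depth.

Spanners for transmission graphs were studied by Peleg and
Roditty~\cite{PR10}. In the plane, a folklore variant of the Yao
graph~\cite{Yao82} is a $(1+\eps)$-spanner with $O(n/\eps)$ edges: place
$O(1/\eps)$ narrow cones around each point, and keep the shortest incoming
edge in each cone. The difficulty is to find such edges quickly. Kaplan,
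Mulzer, Roditty, and Seiferth~\cite{KMRS18} gave the first near-linear
algorithms. For fixed $\eps$, they need $O(n(\log n+\log\Psi))$ time, where
$\Psi$ is the largest ratio between two radii, or $O(n\log^5 n)$ time
regardless of $\Psi$. An and Oh~\cite{AO22} observed that a data structure of
Chan~\cite{Chan19} lowers the second bound to $O(n\log^4 n)$, and they gave a
construction based on $\Theta$-graphs that takes $O(n\log^3 n)$ time. To our
knowledge, this is the best bound so far, and their spanner is the one used in
the recent oracles of An, Kadria, Mulzer, and Roditty~\cite{AKMR26}. Ashur and
Carmi~\cite{AC20} analyzed the greedy spanner, which they compute in
$O(n^2\log n)$ time.

Two questions remain. The first is whether $O(n\log n)$ time suffices for
fixed $\eps$. The spanner is the bottleneck in the breadth first search (BFS)
algorithms of~\cite{AO22,KMRS18}, whereas BFS in undirected disk graphs is now
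possible in $O(n\log n)$ time~\cite{dBC25,BW25}. The second question is the
right dependence on $\eps$. Even for the complete Euclidean graph, the
classical $\Theta$-graph algorithm spends $O(n\log n)$ time on each cone, and
thus $O(\eps^{-1}n\log n)$ time in total~\cite{NS07}. The lower bounds are
$\Omega(n\log n)$ for the time~\cite{CDS01} and $\Omega(n/\eps)$ for the
size~\cite{LS19}, which gives only the sum of these two terms.

\paragraph*{Our Results and the Organization of the Paper.}
We settle both questions. In Section~\ref{sec:spanners}, we construct a
$(1+\eps)$-spanner with $O(n/\eps)$ edges in $O(n\log n+n/\eps)$ time
(Theorem~\ref{thm:main}). We are not aware of an earlier algorithm with this
bound even for unit-disk graphs or for complete Euclidean graphs, both of
which are special cases.

We begin in Section~\ref{sec:decomp} with a well-separated pair
decomposition~\cite{CK95}. Three devices are taken from Kaplan et
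al.~\cite{KMRS18}: each pair receives a scale; all disks of a cluster that are
large for this scale are represented by the largest one; and points are tested
against disks by scanning an envelope. The construction then has three further
ingredients.

First, for each point and each of sixteen wide ranges of directions, we find
an approximately shortest incoming edge in $O(n\log n)$ total time
(Section~\ref{sec:anchors}). Like An and Oh~\cite{AO22}, we use binary search
over unions of disks. We search along the paths of a single tree, and we run
all searches together so that each step costs constant amortized time.
(Batching of a different kind was used in~\cite{KKMRSS19} to find triangles.)

Second, we show that a point needs individual tests at only
$O(\log(2/\eps))$ scales, starting from the scale of this short edge. At larger
scales it shares its tests with the nearby points. This may miss a disk that
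barely contains the point, but the resulting detour is small.

Third, we locate the relevant scale in cones of angle about $\sqrt\eps$, where
we can afford extra factors of $\log(1/\eps)$. We then halve these cones
repeatedly, with a constant number of range queries per cone
(Sections~\ref{sec:boxes} and~\ref{sec:edges}). This rests on the familiar
fact that a small change of direction causes a quadratically small detour,
which is also exploited for Steiner spanners~\cite{LS19}.

Section~\ref{sec:lower} adapts the known lower bounds to our setting, and
Section~\ref{sec:appl} gives the applications.

\section{Preliminaries and Notation}

Throughout, $P$ is a set of $n\ge2$ distinct points, called \emph{sites}, and
$G$ is its transmission graph. The disks $D(p)$ are closed. The coordinates of
a point $z$ are $x_z$ and $y_z$, and $z$ lies \emph{above} $p$ if
$y_z\ge y_p$. All constants in the $O$-notation are absolute.

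We work on a real RAM with comparisons, arithmetic, and square roots, and with
the usual operations on integers of $O(\log n)$ bits. We do not need a floor
function on reals: a real of absolute value $O(k)$ is rounded by binary search
in $O(\log k)$ time. Thus, lower bounds for algebraic computation trees apply
to our model.

\paragraph*{The Split Tree.}
We use the \emph{fair split tree} $T$ of $P$. Its leaves are the sites, and
each internal node has two children. For a node $v$, let $P_v$ be the set of
sites below $v$, let $\bar v$ be the parent of $v$, and let $m_v$ be a site of
largest radius in $P_v$. Let $\Delta(v)$ be twice the longest side of the
bounding box of $P_v$. Then $P_v$ has diameter at most $\Delta(v)$, we have
$\Delta(v)\le\Delta(\bar v)$, and $\Delta$ vanishes exactly at the leaves. We
need the following standard facts.

\begin{lemma}[Callahan and Kosaraju~\cite{CK95}]\label{lem:packing}
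The tree $T$ can be computed in $O(n\log n)$ time and $O(n)$ space. Let $s>0$,
and let $V$ be a set of non-root nodes such that $\Delta(\bar v)\ge s$ for all
$v\in V$. If the sets $P_v$, $v\in V$, are pairwise disjoint and all meet a
common disk of radius $\rho$, then $|V|=O(1+\rho^2/s^2)$.
\end{lemma}

\paragraph*{Envelopes.}
The \emph{envelope} of a set $S$ of sites records, for each vertical line, a
site of $S$ whose disk reaches highest on this line, if any disk meets the
line. We store it as a sorted partition of the $x$-axis into labeled points
and open intervals, without unnecessary breakpoints. To \emph{test} a point
$z$ against $S$ means to find a site $u\in S$ with $z\in D(u)$, or to report
that there is none.

\begin{lemma}\label{lem:envelope}
The envelope of $S$ has size $O(|S|)$. The envelopes of $S$ and $S'$ can be
merged into that of $S\cup S'$ in $O(|S|+|S'|)$ time. Given the envelope of
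$S$ and a list of $M$ points, sorted by $x$-coordinate and lying above all
sites of $S$, we can test all of them against $S$ in $O(|S|+M)$ time.
\end{lemma}

\begin{proof}
Each breakpoint comes from a leftmost or rightmost point of a disk, or from a
point where the boundary of $\bigcup_{p\in S}D(p)$ changes from one circle to
another. This boundary consists of $O(|S|)$ arcs~\cite{IIM85,KLPS86}. To
merge, we overlay the two partitions. On each interval at most two circles
compete, and distinct circles meet at most twice.

For the tests, a simultaneous scan finds the label $u$ at $x_z$ for each point
$z$. If $z$ lies in some disk of $S$, then $D(u)$ reaches at least the height
$y_z$ at $x_z$. Since $y_z\ge y_u$, it follows that $z\in D(u)$.
\end{proof}

In particular, repeated merging computes the envelope of $m\ge2$ sites in
$O(m\log m)$ time and $O(m)$ space.

\section{Spanners for Directed Transmission Graphs}\label{sec:spanners}

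This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ sites in the plane with arbitrary radii, and let
$0<\eps\le1$. In $O(n\log n+n/\eps)$ time and $O(n/\eps)$ space, we can
deterministically compute a $(1+\eps)$-spanner $H$ for the transmission graph
$G$ of $P$ in which every site has indegree $O(1/\eps)$. More precisely, for
each edge $pq$ of $G$, the graph $H$ has a path from $p$ to $q$ of length at
most $(1+\eps)|pq|$ whose vertices are all within distance $|pq|$ of $p$.
\end{theorem}

Let $k=4^J$ be the smallest power of four with $k\ge5000/\eps$, and let
$h=\sqrt k=2^J$. If $k>n$, we compute $G$ in $O(n^2)=O(n/\eps)$ time and
return it. From now on, we assume that $k\le n$.

\subsection{Decomposing the Edges by Scale and Direction}\label{sec:decomp}

\paragraph*{Finding the Decomposition.}
We use the well-separated pair decomposition of~\cite{CK95}, with scales
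chosen much as in~\cite[Section~3.3]{KMRS18}. We include the proof because we
need these particular constants.

\begin{lemma}\label{lem:pairs}
Given $T$, we can find in $O(n)$ time a set of $O(n)$ ordered \emph{pairs}
$\pi=(a,b)$ of non-root nodes, each with a \emph{scale} $s_\pi>0$, such that
\begin{enumerate}[(i)]
\item for any distinct sites $p,q$, exactly one pair has $p\in P_a$ and
$q\in P_b$;
\item $\max\{\Delta(a),\Delta(b)\}\le s_\pi\le
\min\{\Delta(\bar a),\Delta(\bar b)\}$;
\item $50s_\pi\le|m_am_b|\le51s_\pi$; and
\item for each site $p$ and each $s>0$, only $O(1)$ pairs have
$p\in P_a\cup P_b$ and $s\le s_\pi\le2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call the following procedure on every two siblings $a,b$. If
$|m_am_b|\ge50\max\{\Delta(a),\Delta(b)\}$, it outputs $(a,b)$ and $(b,a)$.
Otherwise, say with $\Delta(a)\ge\Delta(b)$, it \emph{splits} $a$: it recurses
on $a',b$ for both children $a'$ of $a$. Property~(i) is immediate.

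Put $M(a,b)=\min\{\Delta(\bar a),\Delta(\bar b)\}$. We claim that every call
satisfies
\[
 \max\{\Delta(a),\Delta(b)\}\le M(a,b)\quad\text{and}\quad
 |m_am_b|\le51M(a,b).
\]
This is clear for siblings. If it holds for a call that splits $a$, then
$M(a',b)=\Delta(a)\ge\max\{\Delta(a'),\Delta(b)\}$ and
$|m_{a'}m_b|\le|m_am_b|+\Delta(a)<51\Delta(a)$, which proves the claim. Hence
$s_\pi=\min\{|m_am_b|/50,M(a,b)\}$ satisfies (ii) and~(iii).

Consider the calls on $a,b$ that split a fixed node $a$. None of them is a
descendant of another in the recursion, so their sets $P_b$ are pairwise
disjoint. They have $\Delta(\bar b)\ge\Delta(a)$ and $|m_am_b|<50\Delta(a)$.
By Lemma~\ref{lem:packing}, there are $O(1)$ such calls, so there are $O(n)$
calls overall.

For~(iv), consider by symmetry the pairs in question with $p\in P_a$. Their
sets $P_b$ are pairwise disjoint by~(i), they lie within distance $106s$ of
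$p$, and $\Delta(\bar b)\ge s$. Thus Lemma~\ref{lem:packing} applies again.
\end{proof}

The sites in $P_a$ are the \emph{senders} of $\pi=(a,b)$, and the sites in
$P_b$ are its \emph{receivers}. We divide the pairs into sixteen
\emph{classes} by the direction of $m_b-m_a$, each class covering an angle of
$\pi/8$. Edges are selected separately for each class, and $H$ is the union of
the sixteen results. For the description we fix one class, and ``pair'' now
means a pair of this class. We rotate the coordinates so that all its
directions are within $\pi/16$ of the upward direction, keeping $T$ and
$\Delta$ as they are, and we sort the sites by their new $x$-coordinates.

For $y_z>y_p$, we define the \emph{slope}
$\slp(p,z)=(x_z-x_p)/(y_z-y_p)$, so that vertical segments have slope zero. A
point $z$ is \emph{admissible} for $\pi$ if $z=q+(0,\lambda)$ for a receiver
$q$ and some $0\le\lambda\le2s_\pi/k$. For a sender $p$ and a receiver $q$,
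the vectors $q-p$ and $m_b-m_a$ differ by at most $2s_\pi$. So
$48s_\pi\le|pq|\le53s_\pi$, and $q-p$ makes an angle of at most
$\pi/16+\arcsin(1/25)<0.24$ with the upward direction. It follows that every
sender $p$ and every admissible $z$ satisfy
\begin{equation}\label{eq:geom}
 |\slp(p,z)|\le\tfrac14,\qquad y_z-y_p\ge46s_\pi,\qquad
 48s_\pi\le|pz|\le54s_\pi.
\end{equation}

For a site $q$, let $L(q)$ be the list of all pairs $(a,b)$ with $q\in P_b$,
ordered by the position of $b$ from the leaf to the root, and by increasing
scale for equal $b$ (ties are broken once and for all). By
Lemma~\ref{lem:pairs}(ii), the scales in $L(q)$ are nondecreasing. The
successor of a pair in $L(q)$ does not depend on $q$, so one pointer per pair
represents all these lists.

\paragraph*{Reducing the Number of Senders.}
A sender $p$ is \emph{critical} for $\pi$ if $48s_\pi\le r_p<54s_\pi$. By
Lemma~\ref{lem:pairs}(iv), each site is critical for $O(1)$ pairs. To find
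them, we traverse $T$ depth first and keep the pairs $(a,b)$ with $a$ on the
current root path in an array. As with $L(q)$, this array is sorted by scale.
A binary search at each leaf then gives all critical senders in $O(n\log n)$
total time.

For $\pi=(a,b)$ and a node $v$ in the subtree of $a$, let $S_\pi(v)$ consist
of $m_v$ and the sites of $P_v$ that are critical for $\pi$.

\begin{lemma}\label{lem:reduce}
Let $z$ be admissible for $\pi$. If $z\in D(p)$ for some $p\in P_v$, then
$z\in D(u)$ for some $u\in S_\pi(v)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:geom}, we have $r_p\ge48s_\pi$. If $p$ is not critical, then
$r_{m_v}\ge r_p\ge54s_\pi\ge|m_vz|$.
\end{proof}

\subsection{Finding a Short Incoming Edge for Each Site}\label{sec:anchors}

For a site $q$, let $\pi_q$ be the first pair in $L(q)$ that has a sender $u$
with $q\in D(u)$, if there is such a pair. We fix one such $u$ and call $uq$
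the \emph{anchor edge} of $q$. To compute the anchor edges, we solve a general
search problem on trees. The solution uses doubling, as in level ancestor
structures~\cite{BF04}.

\begin{lemma}\label{lem:tree}
Let $F$ be a rooted tree in which each node stores at most one site. Let $Z$
be a set of points, each attached to a node of $F$ and lying above all sites
on the path from this node to the root. Put $N=|F|+|Z|$. In $O(N\log N)$ time
and $O(N)$ space, we can find for each $z\in Z$ the first node on its path
whose site $u$ has $z\in D(u)$, or report that there is none.
\end{lemma}

\begin{proof}
We first give a \emph{basic algorithm} that takes $O(N\log N)$ time and
$O(|F|\log|F|+N)$ space.

Add a dummy root of depth $0$. Any other node is \emph{$i$-marked} if its
depth is divisible by $2^i$ and its height is at least $2^i-1$. Each
$i$-marked node starts a downward path with $2^i$ nodes, and these paths are
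disjoint. So at most $|F|/2^i$ nodes are $i$-marked. For an $i$-marked node
$v$, let $v^{(i)}$ be the ancestor $2^i$ steps above $v$. The \emph{block}
$B_i(v)$ consists of the $2^i$ nodes from $v$ up to, but excluding, $v^{(i)}$.
The node $v^{(i)}$ has height at least $2^{i+1}-1$, and it is either the dummy
root or $i$-marked. If $v$ is $(i+1)$-marked, then
$B_{i+1}(v)=B_i(v)\cup B_i(v^{(i)})$. For each $i$, the blocks have total size
at most $|F|$. Hence Lemma~\ref{lem:envelope} yields the envelopes of all
blocks in $O(|F|)$ time and space for each $i$.

The points now climb the tree in rounds $i=0,1,\dots$. At the start of round
$i$, each point that is still climbing is at an $i$-marked node $v$; this is
true for $i=0$. We test the point against $B_i(v)$. If the test succeeds, the
point stops and keeps this block. Otherwise, it moves to $v^{(i)}$. If the
depth of $v^{(i)}$ is an odd multiple of $2^i$, we repeat this step once. A
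point that has not stopped is now at an $(i+1)$-marked node, or it is at the
dummy root and has no answer.

The block kept by a point contains its answer. We treat these blocks in rounds
of decreasing $i\ge1$. A point that holds $B_i(v)$ is tested against
$B_{i-1}(v)$. It continues with this half if the test succeeds, and with the
other half otherwise. At the end it holds a single node, which is its answer.

There are $O(\log N)$ batches of tests, each for one value of $i$. We sort $Z$
by $x$-coordinate once, and in each batch we distribute the points to their
blocks in this order. By Lemma~\ref{lem:envelope}, a batch takes $O(N)$ time.
This completes the basic algorithm.

To reduce the space, let $\ell=\lceil N/\log N\rceil$, and cut an Euler tour
of $F$ into $O(\log N)$ pieces of at most $\ell$ edges. Each piece spans a
connected subtree with at most $\ell+1$ nodes, whose top node we call a
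\emph{portal}. We assign each point to one piece that contains its node, and
we run the basic algorithm on one piece at a time. This takes $O(N\log N)$
time and $O(\ell\log\ell+N)=O(N)$ space. Each point that is still unanswered
moves to the portal of its piece.

The paths from the portals to the root form a tree with $O(\log N)$ leaves.
Cut this tree directly below every portal and every branching node, and cut
the resulting paths further into \emph{segments} of at most $\ell$ nodes. This
can be done with $O(\log N)$ segments, and the root path of each portal is a
union of segments. We process the segments by decreasing depth of their bottom
nodes. For each segment, we compute its envelope, scan the sorted list $Z$,
and test the unanswered points whose root path contains the segment. (Preorder
and postorder numbers identify these points.) This takes
$O(\ell\log\ell+N)=O(N)$ time per segment. For the points whose test succeeds,
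we run the basic algorithm on the segment. Each point takes part in at most
one such run, so the total time is $O(N\log N)$ and the space is $O(N)$.
\end{proof}

\begin{lemma}\label{lem:anchors}
All pairs $\pi_q$ and all anchor edges can be found in $O(n\log n)$ time and
$O(n)$ space.
\end{lemma}

\begin{proof}
Replace each node $b$ of $T$ by a path. Its bottom node is empty. The other
nodes store, from bottom to top, the sites of $S_\pi(a)$ for all pairs
$\pi=(a,b)$, in the order used for the lists $L(q)$. The resulting tree has
$O(n)$ nodes, since there are $O(n)$ pairs and each site is critical $O(1)$
times. We attach each site $q$ to the bottom of the path of its leaf. Its root
path then runs through the sets $S_\pi(a)$ for $\pi\in L(q)$, in order, and
$q$ lies above all these sites by~\eqref{eq:geom}. The claim follows from
Lemmas~\ref{lem:reduce} and~\ref{lem:tree}.
\end{proof}

\subsection{Range Queries in Constant Amortized Time}\label{sec:boxes}

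We next build the tool that finds all other edges. The \emph{atoms} of
$\pi=(a,b)$ are the highest nodes $v$ in the subtrees of $a$ and of $b$ with
$\Delta(v)\le s_\pi/k$. The \emph{sender atoms} partition $P_a$, and the
\emph{receiver atoms} partition $P_b$.

\begin{lemma}\label{lem:atoms}
Each pair has $O(k^2)$ atoms. Summed over all pairs, there are $O(n\log k)$
atoms, and we can list them in $O(n\log k)$ time.
\end{lemma}

\begin{proof}
An atom $v\notin\{a,b\}$ has $s_\pi/k<\Delta(\bar v)\le s_\pi$. So the first
claim follows from Lemma~\ref{lem:packing}. For a fixed $v$, these
inequalities confine $s_\pi$ to $[\Delta(\bar v),k\Delta(\bar v))$. By
Lemma~\ref{lem:pairs}(iv), applied to $m_v$, this leaves $O(\log k)$ pairs. We
find the atoms by descending from $a$ and $b$, in time proportional to their
number.
\end{proof}

The \emph{local coordinates} of $\pi$ have their origin at $m_a$ and unit
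length $s_\pi/k$. Thus $s_\pi$ measures $k$ units, and atoms have diameter at
most $1$. For a sender $p$ in the atom $v$, let $(\hat x_p,\hat y_p)$ be the
local coordinates of $m_v$, rounded down to integers. They lie in $[-k,k]$,
and each differs from the corresponding local coordinate of $p$ by at most
$2$. For an admissible point $z$, let $(\hat x_z,\hat y_z)$ be its own local
coordinates, rounded down.

For $j=1,\dots,J$, put $\delta_j=2^j/k$. A \emph{$j$-direction} is a multiple
of $\delta_j$ in $[-1,1)$. A \emph{$j$-row} is a set of integers of the form
$\{i4^j,\dots,(i+1)4^j-1\}$. A sender $p$ \emph{lies in} a row $Y$ if
$\hat y_p\in Y$. At the top level, we have $\delta_J=1/h$, there are $2h$
directions, and all senders lie in the three $J$-rows that contain $-k$, $0$,
and $k$. We denote this set of three rows by $\Y_0$.

\begin{definition}\label{def:query}
A \emph{query} $(\pi,z,j,\mu,Y)$ consists of a pair $\pi$, an admissible point
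$z$, a level $j$, a $j$-direction $\mu$, and a $j$-row $Y$. It either fails or
returns a sender $u$ of $\pi$, subject to two conditions:
\begin{enumerate}[(i)]
\item a returned sender $u$ lies in $Y$ and satisfies $z\in D(u)$ and
$|\slp(u,z)-\mu|\le3\delta_j$;
\item if some sender $p$ in $Y$ satisfies $z\in D(p)$ and
$|\slp(p,z)-\mu|\le2\delta_j$, the query does not fail.
\end{enumerate}
\end{definition}

We assume that a query comes with $(\hat x_z,\hat y_z)$ and with the rank of
$x_z$ among the $x$-coordinates of the sites. All rows in our queries consist
of integers of absolute value $O(k)$.

\begin{lemma}\label{lem:queries}
After preprocessing in $O(n\log n+nh\log^2k)$ time and $O(nh\log k)$ space, we
can answer any batch of $M$ queries in $O(M+nh\log k)$ time and space.
\end{lemma}

\begin{proof}
We use local coordinates. Fix a pair $\pi$, a level $j$, a $j$-row $Y$ with
least element $y_0$, and a multiple $\nu$ of $2^{-j}$ in $[-1,1)$. For a
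sender $p$ in $Y$, put
\[
 g(p)=\hat x_p-\nu(\hat y_p-y_0).
\]
The \emph{box} $(\pi,j,Y,\nu,i)$ consists of the sender atoms whose sites lie
in $Y$ and have $\lfloor g(p)/2^j\rfloor=i$. Both conditions depend only on
the atom. Geometrically, a box is a parallelogram of width $2^j$ and height
$4^j$. For each non-empty box, we store the envelope of the union of the sets
$S_\pi(v)$ over its atoms $v$.

\emph{Preprocessing.} We assign each critical sender to its atom by binary
search on the leaf numbers, and we compute the envelope of $S_\pi(v)$ for each
sender atom $v$. There are $O(n)$ critical senders in total, and every other
atom contributes a single site. Including the rounding, this takes
$O(n\log n+n\log^2k)$ time, and the sets $S_\pi(v)$ have total size
$O(n\log k)$. A sender atom of $\pi$ belongs to one box for each choice of $j$
and $\nu$, hence to $\sum_j2^{j+1}=O(h)$ boxes. A box is named by $O(1)$
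integers of absolute value $O(n)$, because $k\le n$, so radix sort groups the
atoms into boxes in $O(nh\log k)$ time. A box has $O(k^2)$ atoms, so its
envelope results from $O(\log k)$ rounds of pairwise merging. Over all boxes,
a round takes $O(nh\log k)$ time and space.

\emph{One query.} Given $(\pi,z,j,\mu,Y)$, round $\mu$ down to a multiple
$\nu$ of $2^{-j}$, and let $\xi=\hat x_z-\mu(\hat y_z-y_0)$. We test $z$
against the boxes $(\pi,j,Y,\nu,i)$ with $|i-\lfloor\xi/2^j\rfloor|\le112$,
and we return any site that is found. For each sender $p$ in $Y$,
\[
 \xi-g(p)=(\hat x_z-\hat x_p)-\mu(\hat y_z-\hat y_p)-(\mu-\nu)(\hat y_p-y_0).
\]
Removing the hats changes each of the first two terms by at most $3$, and the
last term has absolute value at most $2^{-j}4^j=2^j$. Since $j\ge1$, we get
\begin{equation}\label{eq:box}
 \bigl|\xi-g(p)-(\slp(p,z)-\mu)(y_z-y_p)\bigr|\le6+2^j\le4\cdot2^j.
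\end{equation}
By~\eqref{eq:geom}, we have $46k\le y_z-y_p\le54k$. A returned site $u$ has
$|\xi-g(u)|<113\cdot2^j$, so~\eqref{eq:box} gives
$|\slp(u,z)-\mu|\le117\cdot2^j/(46k)<3\delta_j$. This is condition~(i). If $p$
is as in condition~(ii), then~\eqref{eq:box} gives
$|\xi-g(p)|\le(108+4)2^j$. Thus the box with the atom of $p$ is tested, and
this test succeeds by Lemma~\ref{lem:reduce}.

\emph{A batch.} The names of the boxes for a query are found in $O(1)$ time by
integer arithmetic. We radix sort the $O(M)$ tests, together with the list of
non-empty boxes, by the name of the box and then by the rank of $x_z$. Then we
apply Lemma~\ref{lem:envelope} once to each non-empty box. The total time is
$O(M+nh\log k)$.
\end{proof}

\subsection{From Range Queries to Spanners}\label{sec:edges}

\paragraph*{Computing the Edges of $H$.}
The edges for our class are selected in three steps.

\medskip\noindent\textbf{Step 1: Anchors.}
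We add all anchor edges to $H$. If $\pi_q$ exists, the \emph{window} of $q$
consists of $\pi_q$ and all later pairs $\pi$ in $L(q)$ with
$s_\pi\le ks_{\pi_q}$. Otherwise, the window is empty. By
Lemma~\ref{lem:pairs}(iv), a window has $O(\log k)$ pairs.

\medskip\noindent\textbf{Step 2: Probes.}
We create \emph{probes} $(\pi,v,z)$ of two kinds:
\begin{itemize}
\item for each site $q$ and each pair $\pi$ in its window, a \emph{site
probe}, where $v$ is the leaf of $q$ and $z=q$;
\item for each pair $\pi$ and each receiver atom $v$ of $\pi$, an \emph{atom
probe}, where $z=m_v+(0,2s_\pi/k)$.
\end{itemize}
For each probe and each $J$-direction $\mu$, we ask the three queries
$(\pi,z,J,\mu,Y)$ with $Y\in\Y_0$. If one of them returns a site $u$, we
record at $v$ a single \emph{$\mu$-hit}, with pair $\pi$, scale $s_\pi$, and
\emph{witness} $u$.

\medskip\noindent\textbf{Step 3: Refinement.}
For each site $q$ and each $J$-direction $\mu$, consider the $\mu$-hits at the
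nodes $v$ with $q\in P_v$. If there are none, we do nothing. Otherwise, let
$s(q,\mu)$ be their smallest scale. We take one hit of this scale, and we add
the edge from its witness to $q$. Then, for the pair $\pi$ of each of these
hits with $s_\pi\le2s(q,\mu)$, we call $\Refine(\pi,q,J,\mu,\Y_0)$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$\Refine(\pi,q,j,\mu,\Y)$
\begin{enumerate}
\item Ask the query $(\pi,q,j,\mu,Y)$ for each $Y\in\Y$. Stop if all of them
fail.
\item Let $Y$ be the highest row whose query succeeds, and let $u$ be the
answer. Add the edge $uq$ to $H$.
\item If $j>1$, let $\Y'$ consist of the eight $(j-1)$-rows that make up $Y$
and the $j$-row directly below $Y$. Call $\Refine(\pi,q,j-1,\mu',\Y')$ for
$\mu'=\mu$ and for $\mu'=\mu+\delta_{j-1}$.
\end{enumerate}
\end{minipage}}
\end{center}

The next lemma shows that the point of a probe can stand in for all sites of
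its node.

\begin{lemma}\label{lem:probe}
Let $(\pi,v,z)$ be a probe, let $q\in P_v$, and let $p$ be a sender of $\pi$.
Then $|pq|\le|pz|\le|pq|+3s_\pi/k$ and $|\slp(p,z)-\slp(p,q)|\le\delta_J$.
\end{lemma}

\begin{proof}
This is trivial for a site probe. For an atom probe, we have $|qm_v|\le1$ and
$z=m_v+(0,2)$ in local coordinates, so $|qz|\le3$. Projecting $z-p$ onto the
direction of $m_v-p$ and using~\eqref{eq:geom} gives
$|pz|\ge|pm_v|+2\cdot46/54\ge|pq|$. Finally,
\[
 |\slp(p,z)-\slp(p,q)|
 =\frac{|(x_z-x_q)-\slp(p,q)(y_z-y_q)|}{y_z-y_p}
 \le\frac{1+3/4}{46k}\le\delta_J.\qedhere
\]
\end{proof}

Consequently, the witness $u$ of a $\mu$-hit at $v$ satisfies
\begin{equation}\label{eq:witness}
 q\in D(u)\quad\text{and}\quad|\slp(u,q)-\mu|\le4\delta_J
 \qquad\text{for all }q\in P_v.
\end{equation}
In particular, every edge that we add to $H$ is an edge of $G$.

\paragraph*{Bounding the Stretch.}
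We say that an edge $uq$ \emph{serves} an edge $pq$ if
\[
 |pu|+|uq|-|pq|\le\frac{2000}{k}\,|uq|.
\]
We allow $u=p$. We will use the following inequality for vectors $f\ne0$ and
$e$, which is a rearrangement of $2|f||f+e|\le|f|^2+|f+e|^2$:
\begin{equation}\label{eq:norm}
 |f+e|\le|f|+\frac{\langle f,e\rangle}{|f|}+\frac{|e|^2}{2|f|}.
\end{equation}

\begin{lemma}\label{lem:detour}
Let $y_p<y_u<y_q$ and $|\slp(p,q)-\slp(u,q)|\le\theta$. Then
\[
 |pu|+|uq|-|pq|\le\frac{\theta^2}{2}\cdot\frac{y_q-y_p}{y_u-y_p}\cdot|uq|.
\]
\end{lemma}

\begin{proof}
Let $u^*$ be the point of the segment $pq$ at height $y_u$, and let $e=u-u^*$.
Then $|e|\le\theta(y_q-y_u)$. We apply~\eqref{eq:norm} to $(u^*-p)+e$ and to
$(q-u^*)-e$. The linear terms cancel, so
\[
 |pu|+|uq|-|pq|
 \le\frac{|e|^2}{2}\Bigl(\frac1{y_u-y_p}+\frac1{y_q-y_u}\Bigr)
 \le\frac{\theta^2}{2}\cdot\frac{y_q-y_p}{y_u-y_p}\cdot(y_q-y_u).
\]
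It remains to note that $y_q-y_u\le|uq|$.
\end{proof}

This lemma explains the shape of the boxes. When the range of slopes is
halved, the range of heights that still needs attention shrinks by a factor of
four.

\begin{lemma}\label{lem:refine}
Consider a call $\Refine(\pi,q,j,\mu,\Y)$. Let $p$ be a sender of $\pi$ that
lies in a row of $\Y$, with $q\in D(p)$ and
$\slp(p,q)\in[\mu,\mu+\delta_j)$. Then this call or one of its descendants
adds an edge that serves $pq$.
\end{lemma}

\begin{proof}
We use induction on $j$ and work in local coordinates. The query for the row
of $p$ succeeds. So the call picks a row $Y$ that is at least as high, and it
adds an edge $uq$ with $|\slp(p,q)-\slp(u,q)|\le4\delta_j$.

\smallskip\noindent\textbf{Case 1:} $p$ lies at least two rows below $Y$.
Then $\hat y_u-\hat y_p\ge4^j+1$, and hence $y_u-y_p\ge4^j-3\ge4^{j-1}$. The
factor in front of $|uq|$ in Lemma~\ref{lem:detour} is at most
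\[
 \frac{16\cdot4^j}{2k^2}\cdot\frac{54k}{4^{j-1}}=\frac{1728}{k},
\]
so $uq$ serves $pq$.

\smallskip\noindent\textbf{Case 2:} $p$ lies in $Y$ or in the row directly
below. If $j>1$, then $p$ satisfies the hypothesis for one of the two
recursive calls. If $j=1$, then $|y_u-y_p|\le7+4=11$, and the two slopes
differ by at most $8/k$. Therefore
\[
 |x_u-x_p|=|\slp(p,q)(y_q-y_p)-\slp(u,q)(y_q-y_u)|
 \le\frac8k\cdot54k+\frac{11}{4}<435.
\]
It follows that $|pu|+|uq|-|pq|\le2|pu|<900$. Since $|uq|\ge48k$, the edge
$uq$ serves $pq$.
\end{proof}

Some edges $pq$ may not be served. We show that this happens only if $q$ is
close to the boundary of $D(p)$ and has a very short incoming edge from
roughly the direction of $p$.

\begin{lemma}\label{lem:step}
For every edge $pq$ of $G$, there is an edge $uq$ of $H$ such that
\begin{enumerate}[(a)]
\item $uq$ serves $pq$; or
\item $r_p\le(1+1/k)|pq|$, \ $|uq|\le2|pq|/k$, \ and \
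$|pu|\le|pq|-|uq|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the pair with sender $p$ and receiver $q$, and consider the
construction for its class. Let $\mu$ be the $J$-direction with
$\slp(p,q)\in[\mu,\mu+\delta_J)$.

\smallskip\noindent\textbf{Case 1:} some probe $(\pi,v,z)$ has $q\in P_v$ and
$z\in D(p)$. By Lemma~\ref{lem:probe}, we have $|\slp(p,z)-\mu|\le2\delta_J$.
So this probe yields a $\mu$-hit, and $s(q,\mu)\le s_\pi$. If
$s_\pi\le2s(q,\mu)$, then Step~3 calls $\Refine(\pi,q,J,\mu,\Y_0)$, and
Lemma~\ref{lem:refine} gives~(a).

Otherwise, let $uq$ be the edge that Step~3 adds for a hit of scale
$s(q,\mu)<s_\pi/2$. By~\eqref{eq:geom}, we have $0<y_q-y_u\le27s_\pi$ and
$y_q-y_p\ge46s_\pi$. Hence $y_p<y_u$ and
$(y_q-y_p)/(y_u-y_p)\le46/19<3$. By~\eqref{eq:witness}, the slopes of $pq$ and
$uq$ differ by at most $5\delta_J=5/\sqrt k$. The factor in
Lemma~\ref{lem:detour} is thus less than $38/k$, and (a) holds.

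\smallskip\noindent\textbf{Case 2:} there is no such probe. Consider the atom
probe $(\pi,v,z)$ with $q\in P_v$. Since $z\notin D(p)$,
Lemma~\ref{lem:probe} gives $r_p<|pq|+3s_\pi/k\le(1+1/k)|pq|$.

Since $q\in D(p)$, the pair $\pi_q$ exists, and it does not come after $\pi$
in $L(q)$. The pair $\pi$ is not in the window of $q$, as otherwise the site
probe would put us in Case~1. So $s_\pi>ks_{\pi_q}$, and the anchor edge $uq$
has $|uq|\le54s_\pi/k\le2|pq|/k$. The vectors $q-p$ and $q-u$ are both within
an angle of $0.24$ of the upward direction. Thus~\eqref{eq:norm}, with $f=q-p$
and $e=u-q$, gives
\[
 |pu|\le|pq|-|uq|\cos(0.48)+|uq|/k\le|pq|-|uq|/2.
\]
This is~(b).
\end{proof}

Edges of type~(b) may be wasteful by a constant factor. The point of the next
proof is that they occur only in a thin annulus, so their total length is
small.

\begin{lemma}\label{lem:stretch}
For every edge $pq$ of $G$, the graph $H$ has a path from $p$ to $q$ of length
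at most $(1+\eps)|pq|$ whose vertices are all within distance $|pq|$ of $p$.
\end{lemma}

\begin{proof}
We define sites $q_0=q,q_1,q_2,\dots$ with decreasing distances $d_i=|pq_i|$.
As long as $q_i\ne p$, we have $d_i\le d_0\le r_p$, so $pq_i$ is an edge of
$G$. Let $q_{i+1}q_i$ be the edge of $H$ that Lemma~\ref{lem:step} provides
for it. In the two cases of that lemma, we have
\[
 \text{(a)}\quad|q_{i+1}q_i|\le\frac{d_i-d_{i+1}}{1-2000/k},
 \qquad\qquad
 \text{(b)}\quad|q_{i+1}q_i|\le2(d_i-d_{i+1}).
\]
Either way $d_{i+1}<d_i$, so the sequence reaches $p$. Read backwards, it is a
path in $H$.

Since $k\ge5000$, the edges of type~(a) have total length at most
$(1+4000/k)d_0$. For an edge of type~(b), we have $d_0\le r_p\le(1+1/k)d_i$,
and so
\[
 d_{i+1}\ge d_i-|q_{i+1}q_i|\ge(1-2/k)d_i\ge(1-3/k)d_0.
\]
The intervals $(d_{i+1},d_i)$ of these edges are therefore disjoint subsets of
$[(1-3/k)d_0,d_0]$, and the edges have total length at most $6d_0/k$. The
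whole path has length at most $(1+4006/k)d_0\le(1+\eps)|pq|$.
\end{proof}

\paragraph*{Analysis.}
It remains to count the edges and the work.

\begin{lemma}\label{lem:time}
Every site has indegree $O(k)$ in $H$. The construction takes
$O(n\log n+nk)$ time and $O(nk)$ space.
\end{lemma}

\begin{proof}
It suffices to consider one class. The tree $T$, the pairs, the critical
senders, and the anchor edges take $O(n\log n)$ time and $O(n)$ space. The
preprocessing for Lemma~\ref{lem:queries} takes $O(n\log n+nh\log^2k)$ time.

We list the windows by following the successor pointers. Together with
Lemma~\ref{lem:atoms}, this gives $O(n\log k)$ probes, and rounding their
points takes $O(n\log^2k)$ time. Step~2 is then a single batch of
$O(nh\log k)$ queries.

For Step~3, we traverse $T$ from the top once for each of the $2h$ directions
$\mu$. At a node $v$, we keep those $\mu$-hits on the root path of $v$ whose
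scale is at most twice the minimum on this path. The minimum can only decrease
as we descend, so this list is obtained from the list of $\bar v$ and the hits
at $v$. All pairs in the list have $m_v$ as a receiver, and each pair
contributes at most two hits, one for each kind of probe. By
Lemma~\ref{lem:pairs}(iv), the list has size $O(1)$. The traversals thus take
$O(nh\log k)$ time in total.

It also follows that each site $q$ has $O(h)$ calls of \Refine{} at level
$J$. For each of them, we round the local coordinates of $q$ once, in
$O(\log k)$ time. Such a call leads to fewer than $2^J=h$ calls in all, and
each call asks at most eight queries and adds at most one edge. Hence $q$
accounts for $O(h^2)=O(k)$ queries and incoming edges. We execute the calls
for all sites level by level, with one batch per level. By
Lemma~\ref{lem:queries}, the $J$ batches take $O(nk+nh\log^2k)$ time. Since
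$h\log^2k=O(k)$, the bounds follow.
\end{proof}

Applying Lemma~\ref{lem:stretch} to each edge of a shortest path in $G$ shows
that $H$ is a $(1+\eps)$-spanner. As $k=O(1/\eps)$, Lemma~\ref{lem:time}
completes the proof of Theorem~\ref{thm:main}.

\subsection{Matching Lower Bounds}\label{sec:lower}

Since we return $G$ when $k>n$, our algorithm produces
$O(n\min\{n,1/\eps\})$ edges in $O(n\log n+n\min\{n,1/\eps\})$ time. Both
bounds are tight for all $n$ and $\eps$. The corresponding lower bounds for
complete Euclidean graphs are known~\cite{CDS01,LS19}, and we give short
proofs for our setting.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1$. There are transmission graphs on $n$ sites for which every
$(1+\eps)$-spanner has $\Omega(n\min\{n,1/\eps\})$ edges. In the algebraic
computation tree model, computing a spanner of any stretch takes
$\Omega(n\log n)$ time. Both statements hold even if all radii are equal.
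\end{theorem}

\begin{proof}
Let $m=\min\{\lfloor n/2\rfloor,\lceil1/(6\eps)\rceil\}$. Take the sites
$(3\eps i,0)$ and $(3\eps i,1)$ for $0\le i<m$, all with radius $2$. Their
$x$-coordinates lie in $[0,1/2]$. Let $p$ and $q$ be on different horizontal
lines, and let $u$ be a third site, by symmetry on the line of $p$. The
function $\sqrt{1+x^2}$ has derivative at most $1/2$ in absolute value for
$|x|\le1/2$, so $|uq|\ge|pq|-|pu|/2$. Hence
$|pu|+|uq|\ge|pq|+3\eps/2>(1+\eps)|pq|$, and the spanner must contain $pq$.
Now take $\lfloor n/(2m)\rfloor$ distant copies of this configuration, and add
isolated sites as needed. This forces $\Omega(nm)$ edges.

For the time bound, map $x\in\R^n$ to the sites $(x_i,i/n)$, $1\le i\le n$,
with radius $1$. A spanner has no edges exactly if $G$ has none. The set of
all $x$ for which this happens avoids every hyperplane $x_i=x_j$, $i\ne j$,
and it contains vectors with each of the $n!$ orders of the coordinates. It
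thus has at least $n!$ connected components. By Ben-Or's
theorem~\cite{BenOr83}, deciding membership in a subset of $\R^n$ with $K$
components requires depth $\Omega(\log K)-O(n)$.
\end{proof}

\section{Applications}\label{sec:appl}

We now derive algorithms for some basic problems on transmission graphs. All
running times include the construction of the spanner.

\subsection{BFS Trees}

Kaplan et al.~\cite{KMRS18}, building on Cabello and Jej\v{c}i\v{c}~\cite{CJ15},
compute an exact BFS tree from their spanner. Their method does not work for
an arbitrary spanner, so we check that it applies to ours. Let $H$ be the
graph of Theorem~\ref{thm:main} for $\eps=1$, and let $W_i$ be the set of
sites at hop distance $i$ from the root in $G$.

\begin{lemma}\label{lem:bfs}
For each $q\in W_{i+1}$, there is a path to $q$ in $H$ that starts in $W_i$
and has all its other vertices in $W_{i+1}$.
\end{lemma}

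\begin{proof}
Choose $p\in W_i$ with $q\in D(p)$. By Theorem~\ref{thm:main}, $H$ has a path
from $p$ to $q$ inside $D(p)$, so all its vertices have hop distance at most
$i+1$. Let $u$ be its last vertex outside $W_{i+1}$. Since $u$ has an edge
into $W_{i+1}$, it belongs to $W_i$. We take the subpath that starts at $u$.
\end{proof}

\begin{theorem}
A BFS tree from any given site in the transmission graph of $n$ sites can be
computed deterministically in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

\begin{proof}
Suppose that $W_0,\dots,W_i$ are known. In $O(|W_i|\log n)$ time and
$O(|W_i|)$ space, we build the power diagram of the disks of $W_i$ with a
point location structure. It tests any point against $W_i$ in $O(\log n)$
time~\cite{IIM85,Kir83}. We then search $H$, starting from all of $W_i$. When
an edge leads to a site $q$ that has no layer yet, we test $q$. If the test
returns a site $u$, we put $q$ into $W_{i+1}$ with parent $u$, and we continue
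the search from $q$. By Lemma~\ref{lem:bfs}, this finds exactly $W_{i+1}$. The
edges that leave a site of $W_i$ are scanned only in the searches for $W_i$
and $W_{i+1}$, so there are $O(n)$ tests in total.
\end{proof}

\subsection{Approximate Shortest Paths and Strong Components}

\begin{theorem}
Let $G$ be the transmission graph of $n$ sites. Its strongly connected
components can be found in $O(n\log n)$ time. For $0<\eps\le1$, a tree of
$(1+\eps)$-approximate shortest paths from any given site can be found in
$O(n\log n+n/\eps)$ time.
\end{theorem}

\begin{proof}
A spanner has the same reachability relation as $G$. So for the first claim,
it suffices to run a linear time algorithm on the spanner for $\eps=1$. For
the second claim, we run Dijkstra's algorithm on the $(1+\eps)$-spanner. With
Fibonacci heaps~\cite{FT87}, this takes $O(n\log n+m)$ time on a graph with
$m$ edges, and here $m=O(n/\eps)$.
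\end{proof}

\section{Conclusion}

The worst-case complexity of computing a $(1+\eps)$-spanner for a transmission
graph in the plane is $\Theta(n\log n+n\min\{n,1/\eps\})$. The algorithm needs
only a split tree, sorting, and the merging of envelopes. This also answers
the question of Kaplan et al.~\cite{KMRS18} whether dynamic nearest neighbor
structures can be avoided, as did~\cite{AO22}, and it keeps their linear space
bound for fixed $\eps$. Our constants are large, and we have not tried to
optimize them.

A similar bound in $\R^3$ would require progress on a well-known problem.
Given red and blue points, all with radius $\rho$, a spanner has an edge from
a red to a blue point exactly if some red point is within distance $\rho$ of
some blue point. We know of no near-linear algorithm for this test in three
dimensions. In the plane, our method depends on answering queries in batches,
and it would be interesting to maintain a sparse spanner with polylogarithmic
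update time as sites are inserted and deleted.

\end{document}
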